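\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Double Covers of the Ternary Cube with $(1+o(1))2^d$ Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(d)$ be the least number of proper boxes that cover every point of $\{0,1,2\}^d$ exactly twice. Leader, Mili\'cevi\'c and Tan asked whether $f(d)\ge2^d$, and the best previous construction uses $(8/7+o(1))2^d$ boxes. We give an explicit recursive construction showing that
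\[
 f(d)\le\Bigl(1+\frac{1+o(1)}{2\log_2d}\Bigr)2^d .
\]
Thus a double cover needs asymptotically no more boxes than a partition, and the proposed bound cannot be raised by any constant factor. The question itself remains open. In the concluding remarks we show that it is equivalent to an apparently stronger inequality, and we improve the general lower bound by a constant factor.
\end{abstract}

\section{Introduction}

Let $A=A_1\times\dots\times A_d$ be a product of finite sets. A \emph{box} in $A$ is a set $B=B_1\times\dots\times B_d$ with $\emptyset\ne B_i\subseteq A_i$. The sets $B_i$ are its \emph{sides}, and $B$ is \emph{proper} if $B_i\neq A_i$ for every $i$. Answering a question of Kearnes and Kiss, Alon, Bohman, Holzman and Kleitman \cite{ABHK} proved that a partition of $A$ into proper boxes has at least $2^d$ parts. Splitting every $A_i$ in two shows that this is sharp.

Their proof is a parity argument. It applies equally when each point is covered an odd number of times, but says nothing about even multiplicities. A \emph{double cover} of $A$ is a multiset of proper boxes in which every point of $A$ lies exactly twice. Write $T=\{0,1,2\}$ and define
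\[
 f(d)=\min\{|\cD|:\cD\text{ is a double cover of }T^d\}.
\]
Leader, Mili\'cevi\'c and Tan \cite{LMT} asked whether the bound $2^d$ persists for uniform covers. For double covers of $T^d$ this is the inequality
\begin{equation}\label{eq:LMT}
 f(d)\ge2^d,
\end{equation}
which was restated as an open problem in \cite{BLLW,CEWW}.

Two copies of a partition give $f(d)\le2\cdot2^d$, and subsequent constructions have lowered the constant $2$. Buci\'c, Lidick\'y, Long and Wagner \cite{BLLW} found small double covers by integer programming. A computer search of Charton, Ellenberg, Wagner and Williamson \cite{CEWW} gave $f(5)\le41$, and hence the constant $41/32\approx1.28$. They asked how far this constant can be reduced. White \cite{White} reduced it to $6/5$ and then to $8/7$, and proved the lower bound $f(d)\ge2^{d+1}/(d+1)$. These results left open whether $f(d)\ge(1+\varepsilon)2^d$ for some fixed $\varepsilon>0$.

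We show that no such $\varepsilon$ exists. We double cover a region of $T^k$ with only $2k$ boxes, partition the rest of $T^k$ by a cyclic rule, and fill each part with a double cover of lower dimension.

\begin{theorem}\label{thm:main}
For all integers $d\ge0$ and $k\ge1$,
\[
 f(d)\le\left(\frac{2k}{2k-1}+\Bigl(1-\frac{2k-1}{2^k}\Bigr)^{\lfloor d/k\rfloor}\right)2^d .
\]
\end{theorem}

The values $k=3$ and $k=4$ give White's two constants, and every $k\ge5$ gives a smaller one. Letting $k$ grow with $d$ yields the following.

\begin{cor}\label{cor:main}
As $d\to\infty$,
\[
 f(d)\le\Bigl(1+\frac{1+o(1)}{2\log_2d}\Bigr)2^d .
\]
The same bound holds for double covers of any product $A_1\times\dots\times A_d$ with all $|A_i|\ge3$.
\end{cor}

We do not prove or disprove \eqref{eq:LMT}. Corollary~\ref{cor:main} shows that if \eqref{eq:LMT} is true, then it is asymptotically sharp.

The recursion through skeletons in Section~\ref{sec:lifting} is due to White \cite{White}. The new ingredient is an efficient skeleton in every dimension. Our partition, in which each side is governed by its predecessor around a cycle, resembles the circulant cube-tiling codes of Lagarias and Shor \cite{LS}. No result from these papers is needed in the proofs.

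Families of boxes are multisets throughout, and $\one_B$ denotes the indicator function of $B$. We regard the one-point set $T^0$ as a proper box in itself, so that $f(0)=2$.

\section{Cyclic skeletons}\label{sec:lifting}

We begin with the standard way of completing one box to a smallest partition.

\begin{lemma}\label{lem:complete}
Every proper box $B\subseteq T^d$ belongs to a partition of $T^d$ into $2^d$ proper boxes.
\end{lemma}

\begin{proof}
Take all products $X_1\times\dots\times X_d$ with $X_i\in\{B_i,T\setminus B_i\}$.
\end{proof}

The recursion is driven by double covers in which some boxes are known to occur twice.

\begin{defn}\label{def:skeleton}
A \emph{skeleton} of dimension $k$ is a pair $(\cS,\cH)$ of families of proper boxes in $T^k$ such that
\begin{equation}\label{eq:skeleton}
 \sum_{S\in\cS}\one_S+2\sum_{H\in\cH}\one_H=2
\end{equation}
at every point of $T^k$. The members of $\cH$ are its \emph{holes}.
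\end{defn}

\begin{lemma}[Lifting]\label{lem:lifting}
If $(\cS,\cH)$ is a skeleton of dimension $k$, then for every $d\ge0$,
\[
 f(k+d)\le|\cS|\,2^d+|\cH|\,f(d).
\]
In particular, $f(d)/2^d$ is non-increasing in $d$, and is at most $2$.
\end{lemma}

\begin{proof}
Let $\cP$ be a partition of $T^d$ into $2^d$ proper boxes, and let $\cD$ be a double cover of $T^d$ of size $f(d)$. Consider the proper boxes
\[
 S\times P\quad(S\in\cS,\ P\in\cP),\qquad H\times D\quad(H\in\cH,\ D\in\cD).
\]
The number of these containing $(x,y)\in T^k\times T^d$ is the left side of \eqref{eq:skeleton} evaluated at $x$. So they form a double cover of the stated size. The one-dimensional skeleton with $\cS=\emptyset$ and $\cH=\{\{0\},\{1,2\}\}$ gives $f(d+1)\le2f(d)$, which proves the last assertion.
\end{proof}

We now construct the skeletons. Fix $k\ge1$. For $a\in\{0,1\}$ put $\bar a=1-a$. For $x\in T^k$, let $\hat x$ be the binary word obtained from $x$ by deleting every entry equal to $2$. A \emph{change} in a binary word is a pair of consecutive unequal letters. Define
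\[
 \Omega=\{x\in T^k:\hat x\text{ is non-empty and has at most one change}\}.
\]
For $a\in\{0,1\}$ and $1\le i\le k$, put
\begin{equation}\label{eq:S}
 S_{a,i}=\{a,2\}^{i-1}\times\{0,1\}\times\{\bar a,2\}^{k-i}.
\end{equation}
Next, let $\Sigma$ be the set of binary words $s=s_0s_1\dots s_k$ with $s_0\ne s_k$. For $s\in\Sigma$, put
\begin{equation}\label{eq:P}
 P_s=X_1\times\dots\times X_k,\qquad
 X_i=\begin{cases}\{s_i,2\}&\text{if }s_i=s_{i-1},\\ \{s_i\}&\text{if }s_i\ne s_{i-1}.\end{cases}
\end{equation}
Every word in $\Sigma$ has an odd number of changes. Finally, set
\begin{equation}\label{eq:SH}
\begin{aligned}
 \cS_k&=\{S_{a,i}:a\in\{0,1\},\ 1\le i\le k\},\\
 \cH_k&=\{P_s:s\in\Sigma\text{ has at least three changes}\}\cup\{\{2\}^k\}.
\end{aligned}
\end{equation}
All of these boxes are proper.

\begin{lemma}\label{lem:cyclic}
The pair $(\cS_k,\cH_k)$ is a skeleton of dimension $k$, and
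\[
 |\cS_k|=2k,\qquad|\cH_k|=2^k-2k+1 .
\]
\end{lemma}

\begin{proof}
The set $\Sigma$ has $2^k$ members, of which $2k$ have exactly one change. This gives the counts. We show that $\cS_k$ covers each point of $\Omega$ twice and no other point, and that $\cH_k$ partitions $T^k\setminus\Omega$. Together these statements give \eqref{eq:skeleton}.

By \eqref{eq:S}, we have $x\in S_{a,i}$ if and only if $x_i\ne2$, every letter of $\hat x$ before $x_i$ is $a$, and every letter of $\hat x$ after $x_i$ is $\bar a$. This forces $x\in\Omega$. Suppose that $\hat x=b^p\,\bar b^{\,q}$ with $p,q\ge1$. Then $a=b$, and $i$ is the position in $x$ of either the last $b$ or the first $\bar b$. Suppose instead that $\hat x=b^p$ with $p\ge1$. Then either $a=b$ and $i$ is the position of the last $b$, or $a=\bar b$ and $i$ is the position of the first $b$. In both cases exactly two pairs $(a,i)$ qualify.

By \eqref{eq:P}, we have $x\in P_s$ if and only if, for all $1\le i\le k$,
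\begin{equation}\label{eq:rule}
 s_i=x_i\ \text{ when }x_i\ne2,\qquad s_i=s_{i-1}\ \text{ when }x_i=2.
\end{equation}
If $\hat x$ is empty, then \eqref{eq:rule} forces $s_k=s_0$. So $x$ lies in no $P_s$, and the only hole containing it is $\{2\}^k$.

If $\hat x$ is non-empty, then \eqref{eq:rule} forces $s_k$ to be the last letter of $\hat x$. The condition $s_0\ne s_k$ now determines $s_0$, and \eqref{eq:rule} determines the other letters. Hence $x$ lies in $P_s$ for exactly one $s\in\Sigma$. This word $s$ is obtained from the word $s_0\hat x$ by repeating letters. Thus, if $\hat x$ has $r$ changes, the number of changes of $s$ is whichever of $r$ and $r+1$ is odd. It is at least three exactly when $r\ge2$, that is, when $x\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 g(d)=\frac{f(d)}{2^d},\qquad\lambda=\frac{2k}{2k-1},\qquad\theta=1-\frac{2k-1}{2^k}.
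\]
Note that $\theta\ge0$ and $(1-\theta)\lambda=2k/2^k$. Lemmas~\ref{lem:lifting} and~\ref{lem:cyclic} give $g(d+k)\le2k/2^k+\theta g(d)$, or equivalently
\[
 g(d+k)-\lambda\le\theta\,\bigl(g(d)-\lambda\bigr).
\]
Write $d=k\lfloor d/k\rfloor+d_0$ with $0\le d_0<k$. Iterating, and using $g(d_0)-\lambda\le2-\lambda\le1$, we obtain $g(d)\le\lambda+\theta^{\lfloor d/k\rfloor}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} with $k=\lfloor\log_2(d/\ln d)\rfloor$. Then $k=(1+o(1))\log_2d$ and $2^{-k}\ge(\ln d)/d$, so
\[
 \Bigl(1-\frac{2k-1}{2^k}\Bigr)^{\lfloor d/k\rfloor}
 \le\exp\Bigl(-\frac{2k-1}{2^k}\Bigl\lfloor\frac dk\Bigr\rfloor\Bigr)\le d^{-2+o(1)}.
\]
Since $2k/(2k-1)=1+(1+o(1))/(2\log_2d)$, the bound follows. If all $|A_i|\ge3$, choose surjections $A_i\to T$. The preimages of the boxes of a double cover of $T^d$ are proper, and they form a double cover of $A_1\times\dots\times A_d$.
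\end{proof}

\section{Concluding remarks}

By Lemma~\ref{lem:lifting} and Corollary~\ref{cor:main}, the limit
\[
 \rho=\lim_{d\to\infty}\frac{f(d)}{2^d}=\inf_d\frac{f(d)}{2^d}
\]
exists and is at most $1$. Define the \emph{excess} of a skeleton of dimension $k$ to be $|\cS|+|\cH|-2^k$. The skeletons of Lemma~\ref{lem:cyclic} have excess $1$, as do those found by White \cite{White}, who pointed out this phenomenon and its connection with \eqref{eq:LMT}. The following operation makes the connection exact.

\begin{prop}[Gluing]\label{prop:glue}
For $j=1,2$, let $(\cS^j,\cH^j)$ be a skeleton of dimension $k_j$ and excess $e_j$ with $\cS^j\ne\emptyset$. Then there is a skeleton of dimension $k_1+k_2$ and excess $e_1+e_2-1$.
\end{prop}

\begin{proof}
Choose $B^j\in\cS^j$, and let $\cS^j_*$ be $\cS^j$ with one copy of $B^j$ removed. By Lemma~\ref{lem:complete}, the set $T^{k_j}\setminus B^j$ has a partition $\cP^j$ into $2^{k_j}-1$ proper boxes. Define
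\begin{align*}
 \cS&=\{S\times B^2:S\in\cS^1_*\}\cup\{B^1\times S:S\in\cS^2_*\},\\
 \cH&=\{H\times B^2:H\in\cH^1\}\cup\{B^1\times H:H\in\cH^2\}\cup\{P\times Q:P\in\cP^1,\ Q\in\cP^2\}.
\end{align*}
Fix $(x,y)\in T^{k_1}\times T^{k_2}$, and put $\alpha=\one_{B^1}(x)$ and $\beta=\one_{B^2}(y)$. At this point, the left side of \eqref{eq:skeleton} equals
\[
 (2-\alpha)\beta+\alpha(2-\beta)+2(1-\alpha)(1-\beta)=2 .
\]
So $(\cS,\cH)$ is a skeleton. Moreover,
\[
 |\cS|+|\cH|=(2^{k_1}+e_1-1)+(2^{k_2}+e_2-1)+(2^{k_1}-1)(2^{k_2}-1)=2^{k_1+k_2}+e_1+e_2-1 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $f(d)\ge2^d$ for every $d$.
\item[(ii)] $f(d)=(1+o(1))2^d$.
\item[(iii)] Every skeleton with $\cS\ne\emptyset$ has excess at least $1$.
\item[(iv)] $f(d)\ge2^d+1$ for every $d$.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary~\ref{cor:main} shows that (i) implies (ii). Assume (ii), so that $\rho=1$, and suppose that (iii) fails. Gluing a counterexample to itself gives a skeleton $(\cS,\cH)$, of some dimension $k$, with $|\cS|+|\cH|\le2^k-1$. Divide the inequality of Lemma~\ref{lem:lifting} by $2^{k+d}$ and let $d\to\infty$. This gives $1\le(|\cS|+|\cH|)/2^k<1$, a contradiction. A double cover is a skeleton without holes, so (iii) implies (iv). Clearly (iv) implies (i).
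\end{proof}

Thus one skeleton with $\cS\neq\emptyset$ and excess $0$ would disprove \eqref{eq:LMT} by a constant factor. In the other direction, any bound $f(d)\ge(1-o(1))2^d$ would prove it for all $d$.

We cannot reach such a bound. We can, however, gain a factor of more than $5$ asymptotically over White's bound $2^{d+1}/(d+1)$. Like that bound, ours refines the parity argument of \cite{ABHK} by working modulo $4$. The gain comes from allowing signed weights and from counting volume.

\begin{prop}\label{prop:lower}
For every $d\ge1$,
\[
 f(d)\ge\frac{6\cdot2^d}{d\log_2(3/2)+\log_2(d+3)+2}.
\]
In particular, $f(d)\ge10\cdot2^d/d$ for all large $d$.
\end{prop}

\begin{proof}
Let $\cD$ be a double cover of $T^d$ with $m$ boxes, and let $\ell(B)$ be the number of two-element sides of a box $B$. Choose independent random functions $\mu_1,\dots,\mu_d:T\to\mathbb Z$ as follows. For each $p\in T$, the function $\mu_i$ equals $\one_{\{p\}}$ with probability $1/4$, and equals $1-2\cdot\one_{\{p\}}$ with probability $1/12$. Write $\mu_i(X)=\sum_{p\in X}\mu_i(p)$ and $\mu(B)=\prod_i\mu_i(B_i)$. We always have $\mu_i(T)=1$, and therefore
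\begin{equation}\label{eq:two}
 \sum_{B\in\cD}\mu(B)=2 .
\end{equation}

If $|X|=1$, then $\mu_i(X)=\pm1$ with probability $1/2$, and $\mu_i(X)=0$ otherwise. If $|X|=2$, then $\mu_i(X)=1$ with probability $1/2$, $\mu_i(X)=2$ with probability $1/12$, and $\mu_i(X)=0$ otherwise. Let $U$ and $V$ count the boxes of $\cD$ with $|\mu(B)|=1$ and $|\mu(B)|=2$, respectively. For every other box, $\mu(B)$ is divisible by $4$. By \eqref{eq:two}, $U$ is even, and $V\ge1$ whenever $U=0$. Hence $U/2+V\ge1$, and taking expectations gives
\begin{equation}\label{eq:weighted}
 \sum_{B\in\cD}\bigl(3+\ell(B)\bigr)\ge6\cdot2^d .
\end{equation}
In particular, $m\ge6\cdot2^d/(d+3)$.

Counting points gives $\sum_{B\in\cD}2^{\ell(B)}=2\cdot3^d$. By convexity, the average of $\ell(B)$ over $\cD$ is at most
\[
 \log_2\frac{2\cdot3^d}{m}\le d\log_2\frac32+\log_2\frac{d+3}{3}\le d\log_2\frac32+\log_2(d+3)-1 .
\]
Substituting this in \eqref{eq:weighted} proves the first claim. The second follows because $6/\log_2(3/2)>10$.
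\end{proof}

\end{document}
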